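\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epr}{\hfill$\Box$\medskip}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Formation of a Spike from Generic Initial Data\\ in a Crime Hotspot Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the one-dimensional crime model of Short et al.\ with diffusivities $\ep^2$ and $\hat D/\ep^2$, the regime in which Berestycki, Wei and Winter constructed stationary spikes. We prove that the evolution itself produces a spike. Suppose that the mean rate at which offenders are introduced exceeds half the intrinsic attractiveness. Then for an open and dense set of initial data the following holds as $\ep\to0$:

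(i) A single spike, with height of order $1/\ep$ and $\sech$ profile, forms at the global maximum of the initial attractiveness within time $o(\log\frac1\ep)$.

(ii) It persists for all later times and carries asymptotically all of the crime.

(iii) An interior spike travels to the median of the offender source on the time scale $\ep^{-4}$, following an explicit law.

The threshold on the source is sharp. The main tools are a two-point maximum principle that follows the solution from the scale $1$ down to the scale $\ep$, and a Liouville theorem for the nonlocal equation that governs the scale $\ep$.
\end{abstract}

\section{Introduction: The statement of the problem}

Burglaries cluster in small areas called hotspots. Short and his collaborators \cite{s08,sbb} proposed to explain this by a feedback between the density $\rho$ of offenders and the attractiveness $A$ of a site. On the interval $\Om=(-L,L)$ their model is
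\begin{equation}\label{sys}
\begin{aligned}
A_t&=\ep^2A_{xx}-A+\rho A+\alpha,\\
\rho_t&=D\Big(\rho_x-2\frac{\rho}{A}A_x\Big)_x-\rho A+\gamma(x),
\end{aligned}
\end{equation}
with $A_x=\rho_x=0$ at $x=\pm L$ and initial data $(A_0,\rho_0)$. The product $\rho A$ is the crime rate. We take the intrinsic attractiveness $\alpha$ to be a positive constant and the source $\gamma$ to be a positive Lipschitz function. As in \cite{kww,bww},
\[
D=\hat D/\ep^2,\qquad \hat D>0\ \text{fixed},\qquad 0<\ep\ll1 .
\]
In terms of $v=\rho/A^2$ the system becomes
\begin{equation}\label{sysv}
A_t=\ep^2A_{xx}-A+vA^3+\alpha,\qquad (A^2v)_t=J_x-vA^3+\gamma,
\end{equation}
where $J=DA^2v_x$.

Berestycki, Wei and Winter \cite{bww} constructed steady states of (\ref{sys}) with spikes of height of order $1/\ep$ and width of order $\ep$. Their aim was to show that the model leads to the formation of hotspots. Existence of such states, even together with their stability, leaves the dynamical part of this question open. Does a solution that starts from an ordinary smooth profile ever develop a spike? If so, how many appear, where, and do they last? We answer these questions for an open and dense set of data, which do not depend on $\ep$ and need not be close to any steady state.

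No Lyapunov functional is known for (\ref{sys}), and the system has no comparison principle. The proof rests on three ingredients:
\begin{itemize}
\item[(i)] Estimates for the quasilinear second equation that are uniform in time and do not presuppose a spike (Section 3).
\item[(ii)] A two-point inequality showing that the growing peak becomes symmetric and acquires integrable tails on the scale $\ep$ (Section 5).
\item[(iii)] A Liouville theorem for the nonlocal limit equation (Section 6).
\end{itemize}

We now describe earlier work. Patterns bifurcating from the constant state were studied in \cite{sbb,ccm}. Kolokolnikov, Ward and Wei \cite{kww} found the spikes and their stability thresholds by matched asymptotics, and observed formation and drift of spikes numerically; see \cite{tw} for $D$ of order one. After the existence proof in \cite{bww}, Berestycki, Mei and Wei \cite{bmw} studied the linear stability of a single spike when $D\gg\ep^{-2}$. Rodr\'iguez and Winkler \cite{rw} proved global existence in one dimension. In dimensions three and higher, Fuest and Heihoff \cite{fh} constructed data for a variant of the model whose solutions become arbitrarily large in a singular limit.

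For other systems, the nonlinear dynamics of pulses that are already present is treated in \cite{dkp,bdkp}. The result closest to ours is that of Marciniak-Czochra, H\"arting, Karch and Suzuki \cite{mhks}. They proved unbounded spike-like growth in shadow reaction-diffusion-ODE models, which correspond to $\ep=0$ and $D=\infty$. Section 4 deals with a mechanism of the same kind. For interfaces, theorems on generation and propagation are classical \cite{chen}. We know of no earlier theorem of that type for spikes in a system with two finite positive diffusivities.

The paper is organized as follows. Section 2 contains a formal argument and the main results. Section 3 estimates the second component. Sections 4--6 prove that the spike forms, and Section 7 that it persists. In Section 8 we derive its law of motion and complete the proofs of Theorems \ref{main} and \ref{bdry}. Section 9 proves that the threshold is sharp, and Section 10 discusses the results and some open problems.

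\section{Formal argument for leading order and main results}

Throughout we write
\[
\Gamma=\int_\Om\gamma\,dx,\qquad \bar\gamma=\frac{\Gamma}{2L},\qquad W(y)=\sech y,\qquad \ell=\log\frac1\ep .
\]
We begin with a heuristic description. Since $D$ is large, $v$ is nearly independent of $x$. While diffusion of $A$ is negligible, $Z=A^{-2}$ satisfies
\[
Z_t\approx 2Z-2\alpha Z^{3/2}-2v(t).
\]
Spatial differences of $Z$ therefore grow at the rate $2-3\alpha/A$, whatever $v(t)$ may be. At the uniform state $A=\alpha+\bar\gamma$ this rate is positive exactly when $\bar\gamma>\alpha/2$, the familiar condition for Turing instability.

A peak of large height $M$ at $x=0$ then looks like $(M^{-2}+ce^{2t}x^2)^{-1/2}$. Its mass is of order $e^{-t}\log M$, and the balance of mass requires this to stay of order one. So $M$ grows doubly exponentially until diffusion intervenes. On the scale $y=x/\ep$ the function $U=\pi\ep A/\Gamma$ should then obey
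\begin{equation}\label{lim}
U_t=U_{yy}-U+V(t)U^3,\qquad V(t)=\pi\Big/\int_\R U^3\,dy ,
\end{equation}
which has the steady state $U=W$, $V=2$.

We now state the results. The data $A_0,\rho_0\in C^{2,1}(\bar\Om)$ are positive, independent of $\ep$, and have zero derivative at $\pm L$. We call $A_0$ {\em nondegenerate} if it attains its maximum at exactly one point $\xi_0\in\bar\Om$ and $A_0''(\xi_0)<0$. Among admissible data of class $C^3$ this condition is open and dense. No further condition is placed on $\rho_0$.

Let $X(\tau)$ solve
\begin{equation}\label{law}
\frac{dX}{d\tau}=f(X):=\frac{3}{8\hat D}\Big(\int_X^L\gamma\,dx-\int_{-L}^X\gamma\,dx\Big),\qquad X(0)=\xi_0 .
\end{equation}
It converges monotonically to the median $x_*$ of $\gamma$, defined by $f(x_*)=0$.

\begin{theorem}\label{main}
Assume that $\bar\gamma>\alpha/2$ and that $A_0$ is nondegenerate with $\xi_0\in\Om$. Then the solution of (\ref{sys}) is global for small $\ep$. For every $\kappa>0$ there are curves $\xi_\ep(t)$ such that, with $y=(x-\xi_\ep(t))/\ep$,
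\begin{equation}\label{shape}
\Big\|\ep A-\frac\Gamma\pi W(y)\Big\|_{L^\infty(\Om)}+\big\|\rho-2W^2(y)\big\|_{L^\infty(\Om)}
+\Big\|\rho A-\frac{2\Gamma}{\pi\ep}W^3(y)\Big\|_{L^1(\Om)}\to0
\end{equation}
and
\begin{equation}\label{pos}
\xi_\ep(t)-X(\ep^4t)\to0
\end{equation}
as $\ep\to0$, uniformly for $t\in[\kappa\log\frac1\ep,\infty)$. Moreover, for every $\theta<1$ the maximum of $A$ reaches $\ep^{-\theta}$ before the time $3\log\log\frac1\ep+C$.
\end{theorem}

\begin{remark}{\rm
For large times the profile, amplitude and position are, to leading order, those of the one-spike steady state in \cite{bww}. Patterns with several spikes also exist, and according to \cite{kww} they are stable when $\hat D$ is small. Theorem \ref{main} shows that fixed generic data never reach them when $\ep$ is small. The highest initial peak wins, however slight its advantage.
}\end{remark}

The next result covers the remaining nondegenerate data.

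\begin{theorem}\label{bdry}
Assume that $\bar\gamma>\alpha/2$ and that $A_0$ is nondegenerate with $\xi_0=\pm L$. Then the solution is global for small $\ep$, and (\ref{shape}) holds uniformly for $t\ge\kappa\log\frac1\ep$, with $\xi_\ep\equiv\xi_0$ and with $2\Gamma$ in place of $\Gamma$.
\end{theorem}

Finally, the threshold $\alpha/2$ cannot be lowered. Put $\bar p=\alpha+\bar\gamma$ and $\bar n=\bar\gamma/\bar p$.

\begin{theorem}\label{sub}
Assume that $\bar\gamma<\alpha/2$. There is $\eta>0$ with the following property. If $\|A_0-\bar p\|_\infty+\|\rho_0-\bar n\|_\infty<\eta$, then for small $\ep$ the solution is global and bounded independently of $\ep$, and
\[
\lim_{\ep\to0}\ \limsup_{t\to\infty}\big(\|A-\bar p\|_\infty+\|\rho-\bar n\|_\infty\big)=0 .
\]
\end{theorem}

\section{Estimates for the second component}

Constants $C,c>0$ may depend on the coefficients and the data, but not on $\ep$ or $t$. We always take $\ep$ small. Fix $0<\delta\le\delta_0$, where $\delta_0$ is a small absolute constant, and put
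\[
\La=\ep^{-\delta},\qquad K=\La^4,\qquad h=\ep^{2/3}.
\]
The symbol $\La^*$ stands for $\La^k$ with an absolute exponent $k$ that may change from line to line. We take $\delta_0$ so small that $\La^*\le\ep^{-1/100}$ at every occurrence.

Problem (\ref{sys}) has a unique positive classical solution, which can be continued as long as $\rho$, $1/A$ and $A_x$ stay bounded; see \cite{am} and \cite[Lemma 2.1]{rw}. We have $A\ge\alpha_0:=\min(\alpha,\min A_0)$. In view of the first equation, it is therefore enough to bound $\rho$. Set
\[
m=\int_\Om\rho,\qquad N=\int_\Om A^2,\qquad I=\int_\Om A^3,\qquad M=\max_{\bar\Om}A .
\]
From $m'=\Gamma-\int\rho A\le\Gamma-\alpha_0m$ and $(m+\int A)'=\Gamma+2L\alpha-\int A$ we obtain
\begin{equation}\label{mass}
m+\int_\Om A\le C,\qquad \int_s^t\!\!\int_\Om A\ge(2L\alpha+\Gamma)(t-s)-C .
\end{equation}
In particular $N\le CM$ and $cN\le I/N\le M$.

We extend functions to $\R$ by even reflection, and let $G_s$ be the kernel of $e^{s\ep^2\partial_x^2}$. Duhamel's formula gives
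\begin{equation}\label{duh}
G_s*A(t-s)\le e^sA(t),\qquad M(t)\le M(s)+\alpha+\frac C\ep\sup_{[s,t]}\int_\Om\rho A .
\end{equation}
The whole proof is a continuity argument for the quantity
\[
\Theta(t)=M^{1/2}\max_{\bar\Om}\,(vA^{3/2}).
\]
If $\Theta\le\La$, then $\rho\le\La(A/M)^{1/2}$, and hence
\begin{equation}\label{th}
\rho\le\La,\qquad N\int\rho^2\le C\La^2,\qquad \int\rho A\le C\La .
\end{equation}

\begin{proposition}\label{flux}
Suppose that $\Theta\le\La$ on $[0,t^*]$. Then on this interval:
\begin{itemize}
\item[(a)] $M\le C\La/\ep$, \ $\ep|A_x|\le KA$, \ $|A_t|\le KA$ \ and \ $vM^2\le\La^*$.
\item[(b)] $A,v\le C$ for $t\le\ep$, and $|v(x,t)-v(x',t)|\le\La^*\ep^2|x-x'|^{1/2}$ for $t\ge\ep$.
\item[(c)] $\int_0^t\|v_x\|_\infty\le C\ep^{3/2}$ for $t\le\ell$, and $\int_s^t\|J\|_\infty^2\le\La^*$ for $\ep\le s\le t\le s+1$.
\end{itemize}
\end{proposition}

\pf {\em Step 1: derivatives of $A$.} The bound on $M$ follows from (\ref{duh}) and (\ref{th}). Write $A_t=\ep^2A_{xx}+f_0$, where $|f_0|\le C\La A$. Splitting the Gaussian at $|x|=2\ell\ep\sqrt s$ shows that
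\[
\ep^j|\partial_x^jG_s*\psi|\le Cs^{-j/2}\big(\ell^jG_s*|\psi|+\ep\big)\qquad(0<s\le1,\ j=1,2)
\]
whenever $|\psi|\le\ep^{-3}$. We insert this in Duhamel's formula on $[t-1,t]$. If $t\le1$ we work on $[0,t]$ and use $A_0\in C^2$. By (\ref{duh}) we get $\ep|A_x|\le C\La\ell A\le\La^2A$.

Next, $(f_0)_x=(3\rho-1)A_x+v_xA^3$ and $\|\partial_xG_s\|_2=C(\ep\sqrt s)^{-3/2}$. The same formula gives
\[
\ep^2|A_{xx}|\le C\La^3\ell A+C\ep^{1/2}\sup_{[0,t]}\|v_xA^3\|_2 .
\]
Put $Y=\int DA^2v_x^2$. It follows that $|A_t|\le KA$ as long as
\begin{equation}\label{aux}
M^2(Y/D)^{1/2}\le\ep^{-1/2}.
\end{equation}
This holds strictly at $t=0$. We assume it, and recover it with strict inequality in Step 3.

{\em Step 2: an energy inequality.} We have $A^2v_t=J_x+\gamma-f_1$, where $f_1=\rho(A+2A_t/A)$. By (\ref{th}),
\[
N\int f_1^2/A^2\le H^2,\qquad H:=CK\La .
\]
Put $Q=\int A^2v_t^2$. Integration in $x$ gives
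\begin{equation}\label{JY}
\|J\|_\infty^2\le C(NQ+H^2),\qquad Y\le\frac CD(NQ+H^2).
\end{equation}
Also $|v(x)-v(x')|\le C(Y/D)^{1/2}|x-x'|^{1/2}$. The weighted mean $\bar v=m/N$ of $v$ satisfies $|\bar v'|\le CH/N$. For a suitable constant $C$ the functional
\[
{\cal F}=\frac Y2-\int\gamma\,(v-\bar v)+\frac CD
\]
satisfies $Y/4\le{\cal F}\le Y+C'/D$. Differentiating, we find
\[
{\cal F}'=-Q-\int f_1v_t+\Gamma\bar v'+\int\frac{A_t}{A}DA^2v_x^2\le-\frac Q2+\frac{CH^2}{N}+KY .
\]
Since $KN/D\le\La^*\ep$, the bounds (\ref{JY}) yield
\begin{equation}\label{en}
{\cal F}'+\frac Q8+\frac{cD}{N}{\cal F}\le\frac{CH^2}{N}.
\end{equation}

{\em Step 3: conclusion.} We have ${\cal F}(0)\le CD$. For $t\le\ep$ the bound $|A_t|\le KA$ gives $A\le C$, and (\ref{en}) gives $Y\le CD$. Hence $v\le C$ there. Moreover $\int_0^\ep D/N\ge c/\ep$, so that $Y\le4{\cal F}\le\La^*\ep^2$ for $t\ge\ep$. The left side of (\ref{aux}) is thus at most $\La^*$, which closes the argument of Step 1. We also obtain (b), and $vM^2\le\Theta+M^2\osc v\le\La^*$.

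Finally, $|N'|\le2KN$, so (\ref{en}) implies $(N{\cal F})'+NQ/8\le CH^2$. Together with (\ref{JY}) this gives the second part of (c). It also gives $\int_0^\ep\|J\|_\infty^2\le CD$, and hence $\int_0^\ep\|J\|_\infty\le C\ep^{-1/2}$. The first part of (c) follows because $|v_x|\le C\ep^2|J|$. \epr

We say that the solution is {\em localized at $\xi$} at a given time if $A\le\ep^{-3/4}$ for $|x-\xi|\ge h$. We then write $v_\xi=v(\xi,t)$.

\begin{lemma}\label{loc}
Suppose that $\Theta\le\La$ on $[0,t]$, where $t\ge\ep$, and that the solution is localized at $\xi$ at time $t$. Then each of
\begin{equation}\label{loc1}
\Theta-v_\xi M^2,\qquad \|\rho-v_\xi A^2\|_\infty,\qquad \|\rho A-v_\xi A^3\|_1,\qquad M|m-v_\xi N|
\end{equation}
is at most $\ep^{1/5}$. Suppose in addition that $t\ge1$, that $N(t)\ge\ep^{-1/2}$, and that the solution is localized at some point at each time of $[t-\ep^{1/4},t]$. Then
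\begin{equation}\label{loc2}
\Big|\int\rho A-\Gamma\Big|+|v_\xi I-\Gamma|\le C\ep^{1/5}.
\end{equation}
\end{lemma}

\pf Apply Proposition \ref{flux}(a),(b) separately for $|x-\xi|\le h$ and for $|x-\xi|\ge h$. This gives
\[
M^{1/2}|v-v_\xi|A^{3/2}\le\La^*(\ep^{1/3}+\ep^{3/8}),\qquad M|v-v_\xi|A\le\La^*(\ep^{1/3}+\ep^{1/4}).
\]
The bounds on (\ref{loc1}) follow, since $\int A\le C$.

Consequently $\omega=mI/N$ differs from both $v_\xi I$ and $\int\rho A$ by $O(\ep^{1/5})$. In particular $\omega\le C\La$, and
\[
\omega'=\frac IN\big(\Gamma-\omega+O(\ep^{1/5})\big)+O(K)\,\omega .
\]
On $[t-\ep^{1/4},t]$ we have $I/N\ge cN\ge c\ep^{-1/2}$, because $|N'|\le2KN$. Integration over this interval proves (\ref{loc2}). \epr

\section{Focusing at the maximum of the initial datum}

In Sections 4--8 the hypotheses are those of Theorem \ref{main}. In Sections 4--6 we translate $x$ so that $\xi_0=0$, and we write $v_0=v(0,t)$.

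The letter $b$ denotes functions $Ce^{Ct}$, which may be enlarged finitely many times. It suffices to prove the theorem for small $\kappa$. We put
\[
T=\kappa\ell ,
\]
and take $\kappa\le1/3$ so small that each of these functions satisfies $b(T)\le\ep^{-\delta/8}$. Let $t^*$ be the largest time in $[0,T]$ such that $\Theta\le\La$ on $[0,t^*]$.

We compare $A^{-2}$ with the solution of the family of ordinary differential equations
\[
z_t=g(z)-2v_0(t),\qquad z(x,0)=Z_0(x):=A_0(x)^{-2},\qquad g(z)=2z-2\alpha z^{3/2}.
\]
Let $\zeta(t)=z(0,t)=\min_xz$ and $\mu=\zeta^{-1/2}$. Then
\begin{equation}\label{mu}
(\log\mu)'=-1+\alpha/\mu+v_0\mu^2 .
\end{equation}
Let $t_1$ be the largest time in $[0,t^*]$ such that $\zeta\ge\ep^{2-\delta/2}$ on $[0,t_1]$.

\begin{lemma}\label{ode}
On $[0,t_1]$ we have $x^2/b\le z-\zeta\le bx^2$ and $A=(1+o(1))z^{-1/2}$, uniformly. In particular the solution is localized at $0$, and
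\begin{equation}\label{ode1}
A\le b/|x|,\qquad N\ge\mu/b,\qquad \mu\le e^{b}.
\end{equation}
\end{lemma}

\pf We have $z\le\alpha_0^{-2}$, so $g'(z)$ is bounded. Write $z=\Phi_t(Z_0(x))$, where $\Phi_t$ is the flow map. Then $1/b\le\Phi_t'\le b$. Since $Z_0-Z_0(0)$ is comparable to $x^2$, we obtain the bounds on $z-\zeta$, and $|z_x|\le b|x|$. Furthermore
\[
\Phi_t''=\Phi_t'\int_0^tg''(z)\,\Phi_s'\,ds,\qquad g''(z)=-\tfrac32\alpha z^{-1/2}.
\]
Thus $\Phi_t$ is concave, $|\Phi_t''|\le b/|x|$ and $|z_{xx}|\le b$.

The function $Z=A^{-2}$ solves
\[
Z_t=\ep^2\big(Z_{xx}-\tfrac32Z_x^2/Z\big)+g(Z)-2v .
\]
Let $S=\ep^2+Z_0-Z_0(0)$, so that $|v-v_0|\le C\|v_x\|_\infty S/\ep$. Put $E=e_1(t)\ep^2+e_2(t)S$, where
\[
e_1'=Ce_1+b,\qquad e_2'=Ce_2+C\|v_x\|_\infty/\ep,\qquad e_1(0)=e_2(0)=0 .
\]
By Proposition \ref{flux}(c), $e_2\le b\ep^{1/2}$. Hence $E\le b(\ep^2+\ep^{1/2}x^2)=o(1)z$. The diffusion terms evaluated at $z\pm E$ are therefore bounded by $b\ep^2$, with a $b$ that does not depend on the choice of $e_1$. So $z\pm E$ are a supersolution and a subsolution, and both satisfy the Neumann condition. This gives $|Z-z|\le E$.

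The first two bounds in (\ref{ode1}) are immediate. The third follows from $C\ge\int A\ge\frac12\int(\zeta+bx^2)^{-1/2}$. \epr

The next lemma is the only place where the condition $\bar\gamma>\alpha/2$ is used.

\begin{lemma}\label{start}
For every $M_*$ there is $T_0$ such that, for all small $\ep$, we have $\mu(s)\ge M_*$ at some time $s\le\min(T_0,t_1)$.
\end{lemma}

\pf While $\mu\le M_*$ we have $A,v,\Theta\le C$, so $t_1$ is not reached before $T$. If the lemma fails, there is therefore a sequence $\ep\to0$ along which $\mu\le M_*$ on time intervals exhausting $[0,\infty)$. By Lemma \ref{ode} and Proposition \ref{flux}(b), a subsequence converges to a global solution of
\[
z_t=g(z)-2v(t),\qquad m'=\Gamma-v\int z^{-3/2},\qquad m=v\int z^{-1},
\]
with $z(\cdot,0)=Z_0$, with $z$ between two positive constants, and with $m$ bounded.

Fix $x\ne0$ and let $z_1=\zeta$, $z_2=z(x,\cdot)$, $z_3=\max z$. We claim that $z_3-z_2\to0$. We may assume $z_2<z_3$. Since $g''\le-c$,
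\[
\frac d{dt}\log\frac{z_3-z_2}{z_2-z_1}=\frac{g(z_3)-g(z_2)}{z_3-z_2}-\frac{g(z_2)-g(z_1)}{z_2-z_1}\le-c(z_3-z_1).
\]
If $\int_0^\infty(z_3-z_1)\,dt=\infty$, the claim follows from this inequality. Otherwise $z_3-z_1\to0$, because this function is Lipschitz, and the claim follows again.

By dominated convergence, $p=z_3^{-1/2}$ and $n=m/2L$ satisfy
\begin{equation}\label{kin}
p'=-p+np+\alpha,\qquad n'=\bar\gamma-np
\end{equation}
up to errors that tend to zero as $t\to\infty$. Along exact solutions of (\ref{kin}),
\[
\frac d{dt}\Big[\frac12(p+n-\bar p-\bar n)^2+p-\bar p\log p\Big]=-(p-\bar p)^2\Big(1+\frac{\alpha}{p\bar p}\Big).
\]
By LaSalle's principle, $(\bar p,\bar n)$ is the only bounded entire solution of (\ref{kin}) with $p\ge\alpha_0$. Hence $z(x,t)\to\bar p^{-2}$ for every $x\ne0$.

However, $g'(\bar p^{-2})=2-3\alpha/\bar p>0$. So if $x,x'\neq0$ and $Z_0(x)\ne Z_0(x')$, the difference $z(x,t)-z(x',t)$ eventually grows exponentially. This is a contradiction. \epr

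\begin{lemma}\label{double}
On $[0,t_1]$ we have $\log\mu\ge ce^{t/3}-C$ and $\Theta\le b$. Consequently
\[
t_1\le3\log\ell+C,\qquad t_1<t^*,\qquad \mu_1:=\mu(t_1)=\ep^{-1+\delta/4}.
\]
\end{lemma}

\pf Fix a small $\eta>0$ and suppose that $\mu\ge1/\eta$ on $[s,t]$. By (\ref{mass}), $\max z\ge c$. Concavity of $\Phi_s$ then gives $z(x,s)-\zeta(s)\ge cx^2$, with $c$ independent of $s$. The difference $d=z-\zeta$ satisfies $d_t\ge(2-3\alpha\eta)d-2\alpha d^{3/2}$, that is,
\[
(d^{-1/2})_t\le-(1-\tfrac32\alpha\eta)\,d^{-1/2}+\alpha .
\]
Hence $z^{-1/2}\le\alpha+3\alpha^2\eta+\min\big(\mu,\,Ce^{-(t-s)/2}/|x|\big)$. For small $\eta$ this yields
\[
\int_\Om z^{-1/2}\le2L\alpha+\Gamma/6+Ce^{-(t-s)/3}(1+\log\mu).
\]
By (\ref{mass}) and Lemma \ref{ode}, every time interval of a certain fixed length contains a time at which the left side is at least $2L\alpha+\Gamma/3$. Since $(\log\mu)'\ge-1$, we conclude that
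\[
\log\mu(t)\ge\max\big(ce^{(t-s)/3}-C,\ \log\mu(s)-(t-s)\big),
\]
where $c$ and $C$ do not depend on $s$. If $\mu(s)\ge M_*$ with $M_*$ large, the right side exceeds $\log(1/\eta)$ for all $t\ge s$. The assumption $\mu\ge1/\eta$ then persists up to $t_1$. Lemma \ref{start} now proves the first assertion.

Next let $w=m\mu$. By (\ref{loc1}), (\ref{mu}) and (\ref{ode1}), for $t\ge\ep$ we have
\[
m'\le2\Gamma-w/b,\qquad v_0\mu^2\le b(w+1),\qquad w'\le\mu(2\Gamma-w/b)+bw(w+1).
\]
Fix this $b$. Since $m$ is bounded, there is a constant $C_1\ge4\Gamma$ such that every unit interval contains a time with $w\le C_1b$. By the first assertion there is a constant $T_1$ such that $\mu>4C_1b^3$ for $t\ge T_1$. At such times $w=C_1b$ implies $w'<0$. Hence $w\le C_1b$ for $t\ge T_1+1$, and there $\Theta\le v_0M^2+1\le b$ for a larger $b$. For $t\le T_1+1$ we have $\mu\le C$ by (\ref{ode1}), and so $\Theta\le C$.

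The remaining statements follow from the definition of $t_1$. \epr

After $t_1$ diffusion is no longer negligible at the peak, but rough bounds survive up to time $T$.

\begin{lemma}\label{bridge}
We have $t^*=T$, and $\Theta<\La$ and $M\le C/\ep$ on $[0,T]$. On $[t_1,T]$ the estimate (\ref{loc2}) holds with $\xi=0$, and
\begin{equation}\label{outer}
v\le\La^*\ep^2\ \text{ in }\Om,\qquad A\le2\ep^{-0.7}\ \text{ for }|x|\ge h/4 .
\end{equation}
Finally, for a constant $T_1$ we have $A\ge6\alpha$ when $|x|\le h$ and $T_1\le t\le T$.
\end{lemma}

\pf We work on $[t_1,t^*]$. Since $\ep\sqrt T\ll1/(b\mu_1)$, Lemma \ref{ode} and (\ref{duh}) give
\begin{equation}\label{low}
A(x,t)\ge b^{-1}(\mu_1^{-2}+x^2)^{-1/2}\qquad\text{for }|x|\le h .
\end{equation}
Thus $M,N\ge\mu_1/b$ and $I\ge\mu_1^2/b$. Proposition \ref{flux}(a) now yields $v\le\La^*\ep^2$. In particular $\rho\le1/2$ wherever $A\le\ep^{-3/4}$, while $\rho\le\La$ everywhere.

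It follows that $u=(A-\ep^{-0.7})_+$ is a weak subsolution of $u_t=\ep^2u_{xx}+2\La u$. At time $t_1$ it is at most $1/\ep$ and is supported in $|x|\le h/8$, by (\ref{ode1}). So for $|x|\ge h/4$,
\[
u\le C\ep^{-1}\exp\big(2\La T-ch^2/(\ep^2T)\big)\le1 .
\]
This proves (\ref{outer}). Lemma \ref{loc} now gives (\ref{loc2}), and then (\ref{duh}) gives $M\le C/\ep$. Therefore
\[
\Theta\le CM^2/I+1\le Cb\,\ep^{-\delta/2}<\La ,
\]
and so $t^*=T$. The last assertion follows from Lemmas \ref{ode} and \ref{double} for $t\le t_1$, and from (\ref{low}) for $t\ge t_1$. \epr

\section{Symmetry and decay of the peak}

The bounds obtained so far do not resolve the scale $\ep$. The tail $1/|x|$ is not integrable, and the peak could in principle split. The following inequality excludes both difficulties. It combines the reflection method \cite{gnn} with a gradient barrier in the manner of Friedman and McLeod \cite{fm}, and is proved by a two-point argument; compare \cite{ac}.

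Put $\nu=\kappa/2$ and $\beta=2-\nu$. In this section $Z=A^{-\beta}$.

\begin{proposition}\label{two}
There is $d_*\le C\ep^{4/3}$ such that
\begin{equation}\label{twop}
Z(x_1,t)-Z(x_2,t)\ge c\,\ep^{-\nu}(x_1-x_2)(x_1+x_2-2d_*)-\ep^{10}
\end{equation}
whenever $T/2\le t\le T$, $x_2\le x_1\le h/2$ and $x_1+x_2\ge2d_*$. The same holds for $Z(-x,t)$.
\end{proposition}

\pf The function $Z$ solves
\[
Z_t=\ep^2\Big(Z_{xx}-\Big(1+\frac1\beta\Big)\frac{Z_x^2}{Z}\Big)+F(Z,v),
\]
where $F=\beta Z-\beta\alpha Z^{1+1/\beta}-\beta vZ^{1-2/\beta}$. Thus
\[
F_Z=\beta-(\beta+1)\alpha/A+\nu vA^2,\qquad F_v=-\beta A^\nu .
\]
Consider the values that $Z$ and $v$ take on $|x|\le h$. For these, Proposition \ref{flux}(a) and Lemma \ref{bridge} give $q(t)\le F_Z\le\La^*$, where $q=-C$ for $t\le T_1$ and $q=1$ for $t>T_1$.

Choose $C_2$ such that $4\ep^2M^\beta\le C_2\ep^\nu$, and define $\lambda(t)$ by
\[
\lambda'=(q-C_2\ep^\nu\lambda)\lambda,\qquad \lambda(0)=Z_{xx}(0,0)>0 .
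\]
The equation for $1/\lambda$ is linear. It shows that $c\le\lambda\le C\ep^{-\nu}$, and that $\lambda\ge c\ep^{-\nu}$ for $t\ge\nu\ell=T/2$. Next define $d(t)$ by
\[
d'=2M^\nu\|v_x\|_\infty/\lambda,\qquad d(0)=Ch^2 .
\]
By Proposition \ref{flux}(c), $d\le d_*:=d(T)\le C\ep^{4/3}$.

On the shrinking triangle $\{x_2\le x_1\le h,\ x_1+x_2\ge2d(t)\}$ consider
\[
\Psi=Z(x_1,t)-Z(x_2,t)-P+E,
\]
where
\[
P=\frac\lambda2\big((x_1-d)^2-(x_2-d)^2\big)\ge0,\qquad E=C_3\exp\Big(\La_1t+\frac{x_1-h}{\ep}\Big).
\]
Here $\La_1$ is a power of $\La$ to be chosen. We have $P\le1$ and $Z\le C$. So for large $C_3$, $\Psi>0$ on the sides $x_1=x_2$ and $x_1=h$. At $t=0$, Taylor's formula gives $Z_x\ge\lambda(0)x-Ch^2$ on $[-h,h]$. Hence $\Psi>0$ initially, if the constant in $d(0)$ is large.

Suppose that $\Psi$ vanishes for a first time at $(x_1,x_2)$. There the left derivative satisfies $\Psi_t\le0$. Let $Z_i,Z_i',Z_i''$ be the values of $Z,Z_x,Z_{xx}$ at $x_i$. Then $Z_1-Z_2=P-E$. The direction $(1,-1)$ is admissible also on the side $x_1+x_2=2d$, so
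\begin{equation}\label{sec}
Z_1''-Z_2''\ge-E/\ep^2 .
\end{equation}
At an interior point, $Z_1'+E/\ep=\lambda(x_1-d)$ and $Z_2'=\lambda(x_2-d)$. On the side $x_1+x_2=2d$ we have $Z_1'+E/\ep=-Z_2'$ and $P=0$. In both cases $(Z_1'+E/\ep)^2-Z_2'^2=2\lambda P$, and so
\[
Z_1'^2-Z_2'^2\le2\lambda P+2|Z_1'|E/\ep .
\]
Recall that $|Z_x|\le2KZ/\ep$ and that $Z_2-Z_1\le E$. Distinguishing the cases $Z_1\ge Z_2$ and $Z_1<Z_2$, we obtain
\begin{equation}\label{grad}
\frac{Z_1'^2}{Z_1}-\frac{Z_2'^2}{Z_2}\le\frac{Z_1'^2-Z_2'^2}{\max(Z_1,Z_2)}+\frac{4K^2E}{\ep^2}\le2\lambda M^\beta P+\frac{8K^2E}{\ep^2}.
\end{equation}
The reaction terms satisfy
\[
F(Z_1,v(x_1))-F(Z_2,v(x_2))\ge qP-\La^*E-2M^\nu\|v_x\|_\infty(x_1-x_2).
\]
Combining this with (\ref{sec}) and (\ref{grad}) gives
\[
\Psi_t\ge\Big(q-4\ep^2\lambda M^\beta-\frac{\lambda'}\lambda\Big)P+\big(\lambda d'-2M^\nu\|v_x\|_\infty\big)(x_1-x_2)+(\La_1-\La^*)E .
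\]
The first two terms are nonnegative by construction. The last is positive for a suitable $\La_1$. This is a contradiction.

Thus $\Psi>0$ up to time $T$. For $x_1\le h/2$ we have $E\le C_3\exp(\La_1T-\ep^{-1/3}/2)\le\ep^{10}$, and (\ref{twop}) follows. The argument applies equally after the reflection $x\mapsto-x$. \epr

\section{The limit problem and the formation of the spike}

\begin{proposition}\label{liou}
Let $U$ be a bounded positive solution of (\ref{lim}) on $\R\times(-\infty,0]$, with $V$ bounded. Suppose that $U$ is even in $y$ and that $(U^{-\beta})_y\ge cy$ for $y>0$, where $0<\beta<2$. Then $U\equiv W$.
\end{proposition}

\pf All bounds below are uniform in $t$. The hypothesis gives $U\le C(1+|y|)^{-2/\beta}$. So $VU^2$ is small for large $|y|$, and comparison from $t=-\infty$ gives $U\le C_ke^{-k|y|}$ for every $k<1$. The derivatives of $U$ obey the same bound. Since $(\int U)'=\pi-\int U$ and $\int U$ is bounded, we have $\int U=\pi$.

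{\em Step 1: $V\ge2$.} Use $\theta=\int_{-\infty}^yU\in(0,\pi)$ as a variable, and regard $\psi=U^2$ as a function of $\theta$. It vanishes at both ends. Let $\bar\psi$ be its mean and let ${\cal I}=\int U^3dy$. Then ${\cal I}=\pi\bar\psi$ and $V=1/\bar\psi$, and
\[
{\cal I}'=-6\int UU_y^2\,dy-3{\cal I}+3V\int U^5\,dy=-\frac32\int_0^\pi\psi_\theta^2\,d\theta+3V\int_0^\pi(\psi-\bar\psi)^2d\theta .
\]
Wirtinger's inequality for $\pi$-periodic functions reads $\int\psi_\theta^2\ge4\int(\psi-\bar\psi)^2$. Hence
\[
{\cal I}'\le-\frac34(2-V)\int\psi_\theta^2 .
\]
Also $\int\psi_\theta^2\ge\int\psi^2\ge{\cal I}^2/\pi$. If $V(t_0)<2$, then ${\cal I}'\le-c$ on $(-\infty,t_0]$. This is impossible, since ${\cal I}$ is bounded. Therefore $V\ge2$, that is, $\int U^3\le\pi/2=\int W^3$.

{\em Step 2: $-U_y\ge U^2\sinh y$ for $y>0$.} A fixed interval carries half of the mass, so $U\ge c$ on $[-1,1]$ by comparison with the equation $u_t=u_{yy}-u$. The hypothesis then gives $-U_y\ge cy$ on $[0,1]$. On $y\geq1$, the function $-U_y\ge0$ is a supersolution of the same linear equation, so $-U_y\ge ce^{-y}$ there. Fix $k<1$. By the decay of $U$, there is $\lambda_0\in(0,1)$ such that $-U_y\ge\lambda_0U^2\sinh ky$ for all $y>0$ and all $t$.

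Given $s<0$, put
\[
\lambda(t)=\min\big(1,\lambda_0e^{(1-k^2)(t-s)}\big),\qquad n=\lambda\sinh ky,\qquad {\cal J}=U_y+nU^2 .
\]
We use $U_y^2\ge n^2U^4-2nU^2{\cal J}$ and $n^2=n_y^2/k^2-\lambda^2$. For $y>0$ a direct computation gives
\[
{\cal J}_t-{\cal J}_{yy}-c_0{\cal J}\le-nU^2\Big[1-k^2-\frac{\lambda'}\lambda+2\Big(k-\frac{n_yU}k\Big)^2+(V-2\lambda^2)U^2\Big],
\]
where $c_0=3VU^2-1-4n_yU+4n^2U^2$ is bounded. By Step 1 the bracket is nonnegative. The function ${\cal J}$ is bounded, vanishes at $y=0$, and is nonpositive at time $s$. Hence ${\cal J}\le0$ for $t\ge s$. Now let $s\to-\infty$ and then $k\to1$.

{\em Step 3: conclusion.} By Step 2, $1/U-1/W$ is nondecreasing in $|y|$. So $U-W$ can change sign only from positive to negative as $|y|$ increases. Since $\int(U-W)=0$ and $W^2$ decreases in $|y|$, we get $\int W^2(U-W)\ge0$. With Step 1,
\[
0\ge\int(U^3-W^3)=3\int W^2(U-W)+\int(U-W)^2(U+2W).
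\]
Therefore $U=W$. \epr

We return to (\ref{sysv}). Given a centre $\xi$, we use the variables
\begin{equation}\label{scale}
y=\frac{x-\xi}\ep,\qquad U=\frac{\pi\ep}\Gamma A,\qquad V=\frac{\Gamma^2v}{\pi^2\ep^2},\qquad V_0=V|_{y=0},\qquad \tilde\ep=\frac{\pi\alpha\ep}{\Gamma}.
\end{equation}
Then $\rho=VU^2$, and for fixed $\xi$ we have $U_t=U_{yy}-U+VU^3+\tilde\ep$. By (\ref{mass}), $\int U\,dy\le C$. The estimate (\ref{loc2}) becomes
\begin{equation}\label{V0}
V_0\int U^3\,dy=\pi+O(\ep^{1/5}).
\end{equation}

\begin{proposition}\label{form}
Take $\xi=0$. At time $T$ we have $\|U-W\|_{C^1}\to0$ on the whole rescaled interval, and
\begin{equation}\label{tail}
U\le C(1+|y|)^{-2/\beta}+C\ep^{0.3}.
\end{equation}
\end{proposition}

\pf Let $T/2\le t\le T$. In the new variables, (\ref{twop}) reads
\begin{equation}\label{twos}
U^{-\beta}(y_1)-U^{-\beta}(y_2)\ge c(y_1-y_2)(y_1+y_2-2d_*/\ep)-\ep ,
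\end{equation}
and $d_*/\ep\to0$. Take $y_2=d_*/\ep$, and use also the reflected inequality and $U\le C$. This gives $U\le C(1+|y|)^{-2/\beta}$ for $|y|\le h/2\ep$. Elsewhere $U\le C\ep^{0.3}$ by (\ref{outer}). So (\ref{tail}) holds, and the region $|y|\ge h/2\ep$ contributes $O(\ep^{0.6})$ to $\int U^3$.

Let $\chi_1$ be a cut-off function that equals $1$ on $|x|\le h/4$ and is supported in $|x|<h/2$. By (\ref{loc2}) and (\ref{outer}), on $[t_1,T]$,
\[
\Big(\int\chi_1A\Big)'\ge-\int\chi_1A+\Gamma-o(1).
\]
Hence $\int\chi_1A\ge\Gamma/2$ for $t\ge T/2$. Since $2/\beta>1$, a fixed interval in $y$ carries a fixed amount of this mass. Thus $\int U^3\ge c$, and $V_0\le C$ by (\ref{V0}). By (\ref{loc1}), $VU^3=V_0U^3+o(1)$ uniformly.

By parabolic estimates, every sequence $\ep\to0$ has a subsequence along which $U(\cdot,T+\cdot)$ and its $y$-derivative converge locally uniformly on $\R\times(-\infty,0]$. By dominated convergence and (\ref{V0}), the limit is a nonzero solution of (\ref{lim}) with $V$ bounded. It is positive by the strong maximum principle.

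In the limit, (\ref{twos}) and its reflection give $U^{-\beta}(y_1)-U^{-\beta}(y_2)\ge c(y_1^2-y_2^2)$ for $|y_1|>|y_2|$. So the limit is even and satisfies the hypotheses of Proposition \ref{liou}. It therefore equals $W$. The bound (\ref{tail}), with local gradient estimates, makes the convergence uniform on the whole interval. \epr

\section{Persistence of the spike}

We return to the original coordinate $x$. Let $\Om_*$ be the closed segment between $\xi_0$ and $x_*$, and let $4r$ be its distance from $\partial\Om$. Let $\chi$ be an even cut-off function that equals $1$ on $[-r,r]$ and vanishes outside $[-2r,2r]$. We use (\ref{scale}) with a moving centre $\xi(t)$, and put
\[
u=U-\tilde\ep,\qquad \phi=\chi(\ep y)u-W\quad(y\in\R),\qquad \sigma=\xi'/\ep .
\]
The centre is determined by $\int\phi W'\,dy=0$. By Proposition \ref{form} and the implicit function theorem, this defines a $C^1$ function $\xi(t)$ with $\xi(T)=\xi_0+o(\ep)$ and $\|\phi(T)\|_{C^1}=o(1)$. It can be continued while $\phi$ is small.

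Fix a small $\eta>0$. Let $[T,t^\sharp)$ be the maximal interval on which
\begin{equation}\label{boot}
\begin{gathered}
\Theta<\La,\qquad \|\phi\|_{C^1}<\eta,\qquad \dist(\xi,\Om_*)<r,\\
A<\ep^{-3/4}\quad\text{for }|x-\xi|\ge h .
\end{gathered}
\end{equation}
On this interval Proposition \ref{flux} and Lemma \ref{loc} apply. In particular (\ref{V0}) holds, and $v\le\La^*\ep^2$.

Let ${\cal L}=\partial_y^2-1+6W^2$. Then
\begin{equation}\label{phi}
\phi_t={\cal L}\phi+(V_0-2)W^3+\sigma(W'+\phi_y)+{\cal N}+{\cal R},
\end{equation}
where, with $\chi$ and its derivatives evaluated at $\ep y$,
\begin{align*}
{\cal N}&=V_0(W+\phi+\tilde\ep)^3-V_0W^3-6W^2\phi,\\
{\cal R}&=\chi(V-V_0)U^3+V_0\big(\chi U^3-(W+\phi+\tilde\ep)^3\big)-\ep\chi'(2u_y+\sigma u)-\ep^2\chi''u .
\end{align*}
Only the first term of ${\cal R}$ is nonzero for $|y|\le r/\ep$.

On bounded uniformly continuous functions the spectrum of ${\cal L}$ is $(-\infty,-1]\cup\{0,3\}$. The two simple eigenvalues have eigenfunctions $W'$ and $W^2$; the relation ${\cal L}W^2=3W^2$ is the identity exploited in \cite{kww}. Let $\Pi$ be the spectral projection that removes these two modes. The theory of analytic semigroups \cite{he} gives
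\begin{equation}\label{semi}
\begin{aligned}
\|e^{t{\cal L}}\Pi\psi\|_{C^j}&\le Ce^{-3t/4}\|\psi\|_{C^j}\quad(j=0,1),\\
\|e^{t{\cal L}}\Pi\psi\|_{C^1}&\le C(1+t^{-1/2})e^{-3t/4}\|\psi\|_\infty .
\end{aligned}
\end{equation}

\begin{lemma}\label{stab}
On $[T,t^\sharp)$ we have
\begin{equation}\label{dec}
\|\phi\|_{C^1}+|V_0-2|+|\sigma|\le Ce^{-(t-T)/2}\|\phi(T)\|_{C^1}+C\ep^{1/5}.
\end{equation}
Moreover $\Theta\le C$, and $A\le C\ep^{-0.7}$ for $|x-\xi|\ge h$. For $t\ge T+20\ell$,
\begin{equation}\label{exp}
c\big(e^{-1.1|y|}+\ep\big)\le U\le C\big(e^{-0.9|y|}+\ep\big).
\end{equation}
\end{lemma}

\pf Put $a=\int W^2\phi\,dy$ and $e=\|\phi\|_{C^1}^2+\ep^{1/5}$. Since $\|\phi\|_1\le C$, we have $\int U^3=\pi/2+3a+O(e)$. By (\ref{V0}),
\[
V_0-2=-\frac{12}\pi a+O(e).
\]
Hence ${\cal N}=O(e)$. By (\ref{loc1}) and (\ref{boot}), ${\cal R}=O(\ep^{1/5}+\ep|\sigma|)$.

Testing (\ref{phi}) with $W'$ gives $\sigma=O(e)$. Testing it with $W^2$, and using $\int W^5=3\pi/8$, gives
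\[
a'=3a-\frac92a+O(e)=-\frac32a+O(e).
\]
The remaining component $\Pi\phi$ solves $(\Pi\phi)_t={\cal L}\Pi\phi+\Pi\psi$ with $\|\psi\|_\infty\le C(|a|+e)$. For small $\eta$, the estimates (\ref{semi}) and Gronwall's inequality prove (\ref{dec}). Then (\ref{loc1}) gives $\Theta\le C$.

Now $U_t=U_{yy}+\sigma U_y-(1-\rho)U+\tilde\ep$, where $\sigma=o(1)$. By (\ref{loc1}), $\rho\le1/20$ for $|y|\ge R$, with $R$ a large constant. Let $\varrho(y)$ be a smooth function that equals $|y|$ for $R\le|y|\le r/2\ep$, is nondecreasing in $|y|$, and is constant for $|y|\ge r/\ep$. We may arrange that $|\varrho'|\le1$ and $|\varrho''|\le C\ep$. On $|y|\ge R$ the function
\[
C\Big(e^{-0.9\varrho}+e^{-(t-T)/2}\big(\varrho^{-1}+\ep^{0.3}\big)+\ep\Big)
\]
is a supersolution that satisfies the Neumann condition. For large $C$ it dominates $U$ at $|y|=R$, and also at $t=T$ by (\ref{tail}). This proves the bound for $|x-\xi|\ge h$ and the upper bound in (\ref{exp}).

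On each side of $y=0$ the function $\frac12(e^{-1.1|y|}-e^{-(t-T)})$ is a subsolution. It lies below $U$ at $y=0$ and at $t=T$, and its outward derivative on $\partial\Om$ is negative. Together with $U\ge c\ep$, this proves the lower bound. \epr

Thus the only condition in (\ref{boot}) that can fail is the one on the position of the spike.

\section{The reduced problem}

The force on the spike is of order $\ep^3$ in the variables (\ref{scale}), far below the error in (\ref{dec}). It can still be computed, because the even part of $\phi$ exerts no force by itself and the odd part is much smaller.

\begin{lemma}\label{drift}
If $t\ge T+40\ell$ and $t+1<t^\sharp$, then
\[
\xi(t+1)-\xi(t)=\ep^4\big(f(\xi(t))+O(\ep^{1/100})\big).
\]
\end{lemma}

\pf {\em Step 1: the remainder.} Let $t\ge T+30\ell$. We apply Duhamel's formula to $A-\alpha$ on $[t-10\ell,t]$. During this time the centre moves by $O(\ep\ell)$. By (\ref{exp}), $\rho A=vA^3\le\La^*\ep^2$ at distance more than $r/2$ from $\xi(t)$. Hence $|u|+|u_y|\le\La^*\ep^3$ for $|y|\ge r/\ep$. So all terms of ${\cal R}$ except the first are $O(\La^*\ep^3)$.

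For the first term we use the definition of $J$, which reads
\begin{equation}\label{Vy}
V_y=\frac{\ep^3J}{\hat DU^2}.
\end{equation}
By (\ref{exp}), $U^3(y)\,|\int_0^yU^{-2}|\le C$ on the whole rescaled interval. To see this, consider separately the regions $e^{-0.9|y|}\ge\ep$ and $e^{-0.9|y|}\le\ep$. Thus
\[
\|{\cal R}\|_\infty\le\ep^3j(t),\qquad j:=\La^*(1+\|J\|_\infty).
\]
By Proposition \ref{flux}(c), the integral of $j$ over any unit interval is at most $\La^*$.

{\em Step 2: the odd part.} Let subscripts $o$ and $e$ denote odd and even parts in $y$. Then $\phi_o=\Pi\phi_o$, and
\[
(\phi_o)_t={\cal L}\phi_o+\sigma\big(W'+(\phi_e)_y\big)+{\cal N}_o+{\cal R}_o .
\]
The derivative of ${\cal N}$ with respect to $\phi$ is $O(\ep^{1/5})$ by (\ref{dec}). So $\|{\cal N}_o\|_\infty\le C\ep^{1/5}\|\phi_o\|_\infty$. Testing with $W'$, and using $\int W'^2=2/3$, we get
\begin{equation}\label{sig}
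\sigma\Big(\frac23+O(\ep^{1/5})\Big)=-\int({\cal N}_o+{\cal R})W'\,dy .
\end{equation}
Therefore $|\sigma|\le C(\ep^{1/5}\|\phi_o\|_\infty+\ep^3j)$. By (\ref{semi}) and Gronwall's inequality,
\[
\|\phi_o\|_\infty\le\La^*\ep^3\qquad\text{for }t\ge T+40\ell .
\]
Now (\ref{sig}) yields
\[
\sigma=-\frac32\int\chi(V-V_0)U^3W'\,dy+O(\ep^{3+1/5}j).
\]

{\em Step 3: the force.} Define ${\cal G}(y)=-\int_y^\infty\chi U^3W'$ for $y>0$ and ${\cal G}(y)=\int_{-\infty}^y\chi U^3W'$ for $y<0$. Integration by parts on each half-line, with (\ref{Vy}), gives
\[
-\int\chi(V-V_0)U^3W'\,dy=\frac{\ep^3}{\hat D}\int J\,\frac{\cal G}{U^2}\,dy .
\]
By (\ref{exp}), $|{\cal G}|/U^2\le Ce^{-|y|}$. For $|y|\le\ell/50$, the bound $\|U-W\|_\infty\le C\ep^{1/5}$ gives ${\cal G}/U^2=W^2/4+O(\ep^{7/50})$. Hence $\|{\cal G}/U^2-\chi W^2/4\|_1\le C\ep^{1/50}$, and
\begin{equation}\label{sigJ}
\sigma=\frac{3\ep^3}{8\hat D}\int\chi JW^2\,dy+O(\ep^{3+1/50}j).
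\end{equation}

Let ${\cal M}(x,t)=\int_{-L}^x\rho$. The second equation of (\ref{sysv}) shows that
\[
J={\cal M}_t+\int_{-L}^x(\rho A-\gamma).
\]
By (\ref{loc1}) and (\ref{dec}), we have $0\le{\cal M}\le m\le C\ep$ and
\[
\int_{-L}^{\xi+\ep y}\rho A\,dx=\frac\Gamma2+\frac{2\Gamma}\pi\int_0^yW^3+O(\ep^{1/5}).
\]
The middle term is odd in $y$, and $\int W^2=2$. Therefore
\[
\int\chi JW^2\,dy=\Gamma-2\int_{-L}^\xi\gamma\,dx+\frac d{dt}\int\chi{\cal M}W^2\,dy+O(\ep^{1/5}).
\]
We insert this in (\ref{sigJ}) and integrate $\xi'=\ep\sigma$ over $[t,t+1]$. The total derivative has integral $O(\ep)$, and $\xi$ changes by $o(\ep)$ during this time. The lemma follows. \epr

\noindent{\bf Proof of Theorem \ref{main}.} Up to time $T+40\ell$ we have $\xi=\xi_0+O(\ep\ell)$. After that time we compare $\xi(t)$ with $X(\ep^4t)$ at unit time steps. Since $f'\le-c<0$, Lemma \ref{drift} shows that the successive errors satisfy
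\[
|e_{n+1}|\le(1-c\ep^4)|e_n|+C\ep^{4+1/100}.
\]
Hence $|\xi(t)-X(\ep^4t)|\le C\ep^{1/100}$ on $[T,t^\sharp)$.

The curve $X$ stays in $\Om_*$. Together with Lemma \ref{stab}, this shows that all conditions in (\ref{boot}) hold with room to spare. In particular $\rho$ stays bounded. So $t^\sharp=\infty$, and (\ref{pos}) holds with $\xi_\ep=\xi$.

The convergence (\ref{shape}) follows from Lemma \ref{stab} and (\ref{loc1}). The last assertion follows from Lemmas \ref{ode} and \ref{double}, on taking $\delta<4(1-\theta)$. \epr

\noindent{\bf Proof of Theorem \ref{bdry}.} Suppose that $\xi_0=L$. Reflect $\gamma$, $A_0$ and $\rho_0$ evenly about $L$. The resulting problem on $(-L,3L)$ satisfies the hypotheses of Theorem \ref{main}, with the same $\bar\gamma$ and with total source $2\Gamma$. By uniqueness its solution is even about $L$, and it restricts to the solution of (\ref{sys}). The centre is locally unique, so it equals $L$ at all times. The case $\xi_0=-L$ is the same. \epr

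\section{Proof of Theorem \ref{sub}}

Let $s=\max A-\min A$, let $p$ be the mean of $A$, and let $n=m/2L$. Consider the solution as long as $\Theta\le\La$ and
\[
s+|p-\bar p|+|n-\bar n|\le\eta_1,
\]
where $\eta_1$ is a small constant. Proposition \ref{flux} then gives $A,v\le C$. So $\Theta\le C$, and the first condition cannot fail. On $[0,\ep]$ the quantities $s,p,n$ change by $o(1)$.

For $t\ge\ep$ we have $\osc v=o(1)$ and $v=n/p^2+O(s)+o(1)$. Evaluating the first equation at the extrema of $A$ gives, for the upper Dini derivative,
\[
s'\le(-1+3\bar n+C\eta_1)\,s+o(1)\le-cs+o(1).
\]
Here we used $3\bar n<1$, which is equivalent to $\bar\gamma<\alpha/2$.

Since $|\int\rho A-mp|\le ms$, the pair $(p,n)$ solves (\ref{kin}) up to errors $O(s)$. The linearization of (\ref{kin}) at $(\bar p,\bar n)$ has trace $\bar n-1-\bar p<0$ and determinant $\bar p>0$. Therefore, if $\eta$ is small enough,
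\[
s+|p-\bar p|+|n-\bar n|\le C\eta e^{-ct}+o(1)<\eta_1
\]
for all $t$. Since $\rho=vA^2$, the theorem follows. \epr

\section{Discussion}

In the regime of \cite{bww}, the condition $\bar\gamma>\alpha/2$ does more than destabilize the uniform state. It forces every nondegenerate initial profile to collapse into one permanent hotspot. The initial attractiveness determines where the hotspot appears. For an interior hotspot, the supply of offenders determines where it ends up. Moving that supply displaces the hotspot according to (\ref{law}), while its size depends only on the total $\Gamma$.

We have taken $\alpha$ constant, and this matters for the location of the spike. Suppose instead that $\alpha\in C^1(\bar\Om)$. Consider steady states with $A\le C/\ep$ and $v\le C\ep^2$, such that $A\to\alpha$ locally uniformly away from an interior point $x_0$ and $A-\alpha\rightharpoonup\Gamma\delta_{x_0}$. Multiply the first equation by $\chi A_x$, where $\chi$ is a cut-off function equal to $1$ near $x_0$. This gives
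\[
-\int\chi'\Big(\frac{\ep^2}2A_x^2-\frac{A^2}2+\frac{vA^4}4+\alpha A\Big)=\int\chi\Big(\frac{JA^2}{4D}+\alpha'A\Big).
\]
On the support of $\chi'$ we have $\ep A_x\to0$ by interpolation. For a steady state $|J|\le\Gamma$, so the term containing $J$ is $O(\ep)$. In the limit we obtain $\Gamma\alpha'(x_0)=0$. The anisotropic existence theorem in \cite{bww} places the spike at the median of $\gamma$ for every intrinsic attractiveness. It therefore needs the additional condition that this median is a critical point of $\alpha$. For constant $\alpha$ the condition holds automatically.

Several questions remain open. Theorem \ref{main} is uniform in time as $\ep\to0$, but it does not assert convergence to an exact steady state for fixed $\ep$. For variable $\alpha$, the argument of Section 4 no longer identifies the winning point. For $D$ of order one, new hotspots are expected to nucleate between existing ones \cite{tw}, so the conclusion itself should change. In two dimensions $1/|x|$ is locally integrable, and the bound on $\mu$ in (\ref{ode1}) is lost. A different argument is needed there to control the focusing.

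\end{document}
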